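# The Round Exponent of Information Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many rounds two parties need to come within $\varepsilon$ of the zero-error information complexity of a Boolean function, a question posed by Braverman and Schneider (2016). For truth tables of size $N$, the known bounds were $\Omega(\varepsilon^{-1/2})$ and $(N/\varepsilon)^{O(N)}$. We show that the worst-case exponent of $1/\varepsilon$ is exactly one. Our main result gives, for every $\delta>0$, one fixed Boolean function that needs $\varepsilon^{-1+\delta}$ rounds under its worst prior, for all small $\varepsilon$. A short smoothing argument shows that $O_N(\varepsilon^{-1}\log^2(1/\varepsilon))$ rounds always suffice.

## 1 Introduction

Two parties who compute a function of their private inputs must reveal something about those inputs. The least amount they can reveal is the information complexity of the function, which governs the communication cost of solving many independent copies (Braverman and Rao, 2011). This optimum is often approached only by long conversations in which each message says very little. It is therefore natural to ask how much is lost when the number of rounds is capped.

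Braverman and Schneider (2016, Open Problem 1) ask for the worst-case rate of convergence: how many rounds $r(N,\varepsilon)$ guarantee a loss of at most $\varepsilon$ for every truth table of size $N$ and every prior? They prove $r(N,\varepsilon)\le (N/\varepsilon)^{O(N)}$. The best lower bound in $\varepsilon$ in the literature comes from the AND function, which needs $\Theta(\varepsilon^{-1/2})$ rounds (Braverman, Garg, Pankratov and Weinstein, 2013).

This paper determines the worst-case exponent of $1/\varepsilon$. Our main contribution is the lower bound. For every $\delta>0$, there is a Boolean function whose $r$-round loss is at least $r^{-1-\delta}$ for all large $r$, under a prior that depends on $r$. We also prove an upper bound showing that the exponent cannot be improved. We do not determine the dependence on $N$, or the exponent at any particular $N$.

The difficulty is that a fixed function offers only a fixed number of belief coordinates, which must be reused. We build a task that forces the parties to solve a smaller task about $k$ times in succession. Each time, the smaller task is solved in two copies at once. One copy has scale about $k^{-1/2}$ and is insensitive to frequent small errors. The other has scale about $1/k$ and is insensitive to rare large errors. Together they multiply the number of rounds by about $k$, while dividing the tolerated loss by only about $k$. We iterate this step and then encode all values of $k$ in a single function.

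**Related Literature.** — Ma and Ishwar (2013) and Braverman et al. (2013) characterize unlimited interaction by separately concave envelopes. The underlying belief processes are the bi-martingales of Aumann and Hart (1986). Classical round lower bounds, such as those for pointer chasing (Nisan and Wigderson, 1993), let the input grow with the number of rounds. Chitambar and Hsieh (2017) and Basu, Khorasgani, Maji and Nguyen (2022) give tasks whose exact solution takes arbitrarily many rounds. We need a quantitative loss at a fixed input size.

Methodologically, our cyclic configurations descend from the four-point examples of Aumann and Hart (1986) and Tartar (1993). Products of nonnegative convex functions are standard certificates in that literature; see also Matoušek and Plecháč (1998). To pass to a Boolean function, we use an affine function that touches the information cost exactly at prescribed posteriors. Yoder (2022) and Wang (2023) use such hyperplanes to implement experiments by contracts. Ours comes from the relation between entropy and Perron eigenvalues (Parry, 1964). The smoothing in our upper bound is a dual counterpart of Braverman and Schneider's idea of sending signals before they are needed.

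## 2 Model Setting

### 2.1 Notations

We write $|\cdot|$ for the maximum norm, which we use for all distances, and $\|\cdot\|_1$ for the $\ell_1$ norm. The entrywise product is $a\circ b$, and $x^+=\max(x,0)$. Logarithms are natural.

### 2.2 Setup

Let $f:\mathcal X\times\mathcal Y\to\{0,1\}$, and let $(X,Y)\sim\mu$. Alice observes $X$ and Bob observes $Y$. A protocol $\pi$ is a finite tree. At each internal vertex, one player sends a random message whose distribution depends on that player's input. Each message counts as one round.

A transcript $t$ has probability $\alpha_t(x)\beta_t(y)$ on input $(x,y)$. The protocol is *correct* if $f$ is constant on $\operatorname{supp}\alpha_t\times\operatorname{supp}\beta_t$ for every $t$.

Put $\mathcal H(\nu)=H_\nu(X|Y)+H_\nu(Y|X)$, and let $\nu_\Pi$ be the posterior given the transcript $\Pi$. The information cost is
$$IC_\mu(\pi)=I(X;\Pi|Y)+I(Y;\Pi|X)=\mathcal H(\mu)-\mathbb E\,\mathcal H(\nu_\Pi).\tag{1}$$
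Let $IC_\mu(f)$ be its infimum over correct protocols, and $IC_{r,\mu}(f)$ its infimum over correct protocols with at most $r$ rounds. Define
$$\Gamma_f(r)=\sup_\mu\,[IC_{r,\mu}(f)-IC_\mu(f)].$$
Then $r(N,\varepsilon)$ is the least $r$ such that $\Gamma_f(r)\le\varepsilon$ whenever $|\mathcal X||\mathcal Y|\le N$.

**Definition 1.** A *bi-martingale* is a vector martingale $Z=(Z^A,Z^B)$ on a finite tree, in which each vertex has a mover and only the mover's component changes. We write $\operatorname{Alt}(Z)$ for the number of changes of mover along the realized path.

Under a product prior, the two marginal posteriors of a protocol form a bi-martingale. Along any bi-martingale, a function that is convex in each component is a submartingale. A function that is affine in each component is a martingale.

## 3 Sufficient Rounds

**Theorem 1.** For every $N$, we have $r(N,\varepsilon)=O_N(\varepsilon^{-1}\log^2(1/\varepsilon))$ as $\varepsilon\to0$.

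*Proof of Theorem 1.* Constants depend only on $N$. Put $\lambda=\varepsilon^2/\log(1/\varepsilon)$.

**Step 1. Pricing rounds.** For nonnegative vectors $a,b$, write $\mu\circ(a\otimes b)=P\nu$ with $\nu$ a distribution, and put $c(a,b)=-P\mathcal H(\nu)$. Define
$$U(a,b)=\inf_\pi\sum_t\Big[c(a\circ\alpha_t,b\circ\beta_t)+\lambda r_t\|a\circ\alpha_t\|_1\|b\circ\beta_t\|_1\Big].$$
Here $r_t$ is the length of $t$, and $\pi$ must be correct on $\operatorname{supp}a\times\operatorname{supp}b$. The function $U$ is homogeneous of degree one in each argument, and $|U|=O(\|a\|_1\|b\|_1)$. One message lets Alice split $a$ in any way, so
$$U\Big(\sum_i a_i,b\Big)\le\sum_iU(a_i,b)+\lambda\Big\|\sum_i a_i\Big\|_1\|b\|_1.\tag{2}$$
Let $U_A(a,b)$ be the infimum of $\sum_iU(a_i,b)$ over finite splits of $a$. It is convex in $a$, and $0\le U-U_A\le\lambda\|a\|_1\|b\|_1$. The same statements hold for Bob. On positive vectors these functions are infima of continuous functions, hence measurable.

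**Step 2. Smoothing.** Let $\xi,\xi'$ have independent coordinates distributed as $1+\sqrt\varepsilon\,\chi$, where $\chi$ has a fixed smooth symmetric density supported in $[-1,1]$. For positive probability vectors, put $\tilde U(a,b)=\mathbb E\,U(a\circ\xi,b\circ\xi')$. Jensen's inequality gives $\tilde U\ge U-2\lambda$.

The smoothing of $U_A$ is convex in $a$. Differentiating the density shows that the smoothing of $U-U_A$ has second derivatives $O(\lambda/(\varepsilon a_xa_{x'}))$. Therefore
$$G(a,b)=\tilde U(a,b)-\frac{C\lambda}{\varepsilon}\Big(\sum_x\log a_x+\sum_y\log b_y\Big)$$
is convex in each argument when $C$ is large.

**Step 3. Comparison.** Run any correct protocol $\pi$ on uniform inputs. Its posteriors form a bi-martingale from the uniform pair $(a_0,b_0)$ to a random pair $(a,b)$. Put $a'=(1-\varepsilon)a+\varepsilon a_0$, and define $b'$ likewise. Then
$$U(a_0,b_0)-2\lambda\le G(a_0,b_0)\le\mathbb E\,G(a',b')\le\mathbb E\,\tilde U(a',b')+O(\varepsilon).$$
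The empty protocol is correct at a leaf. Hence (2) and its analogue for Bob give $\tilde U(a',b')\le\mathbb E_{\xi,\xi'}c(a\circ\xi,b\circ\xi')+O(\varepsilon)$.

Each of the two conditional entropies in $c(a\circ\xi,b\circ\xi')$ is linear in one of $\xi,\xi'$ and has bounded second derivatives in the other. The last expectation is therefore $c(a,b)+O(\varepsilon)$.

By homogeneity and (1), $U(\mathbf 1,\mathbf 1)+\mathcal H(\mu)\le IC_\mu(f)+O(\varepsilon)$. So some correct protocol costs $IC_\mu(f)+O(\varepsilon)$ and has expected length $O(\varepsilon/\lambda)$ on every input.

**Step 4. Truncation.** After $r_0=O(\varepsilon/\lambda)$ rounds, this protocol is unfinished with probability at most $1/2$. At an unfinished history with posterior $\nu$, the continuation costs at least $IC_\nu(f)$. Indeed, checking membership in the current rectangle is free under $\nu$, so the continuation extends to a correct protocol at no cost.

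Replace each such continuation by a nearly optimal $r$-round protocol for $\nu$. This gives $\Gamma_f(r+r_0)\le O(\varepsilon)+\Gamma_f(r)/2$. Since $\Gamma_f(2)\le\log N$, iterating $O(\log(1/\varepsilon))$ times proves the theorem. ∎

## 4 Necessary Rounds

**Theorem 2.** For every $\delta>0$, there is a Boolean function $f$ on finite sets such that $\Gamma_f(r)\ge r^{-1-\delta}$ for all sufficiently large $r$.

We first construct sets that bi-martingales can approach only by alternating often. We then turn them into a function.

### 4.1 Targets

Given a bi-martingale, make every split binary. Realize each split by a Brownian motion on its segment, run until it hits an endpoint. This gives continuous paths without changing the terminal point $Z_T$ or the alternations. All stopping times below are successive hitting times. Given the past, the process between two of them is again a bi-martingale when sampled at those times and at the vertices.

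For a compact *target* $K$, put
$$\Delta=\operatorname{dist}(Z_T,K),\qquad e_t=\mathbb E_t\Delta.$$
The process $e_t$ is a continuous martingale. Suppose that $\varphi(Z^A)$ and $\psi(Z^B)$ are nonnegative, convex, $L$-Lipschitz and bounded by $L'$ along the process, and that $\varphi\psi=0$ on $K$. One factor vanishes at a nearest point of $K$, so $\varphi\psi\le LL'\Delta$ at time $T$. The submartingale property gives the *product bound*
$$\varphi(Z^A_t)\,\psi(Z^B_t)\le LL'e_t.\tag{3}$$

Fix $\eta\le 1/100$ with $1/\eta$ an even integer. Let $Q$ range over large powers of two. From now on, implicit constants never depend on $Q$. Put
$$k=Q^{1/\eta},\qquad x_0=k^{-2-1/\eta},\qquad \Phi(x)=(x^2+x_0^2)^{(1+\eta)/2}-x_0^{1+\eta}.$$
On $[0,\infty)$, the function $\Phi$ is increasing, convex in $x$, and concave in $x^2$. It satisfies
$$\Phi(tx)\le t^2\Phi(x)\ \ (t\ge1),\qquad \Phi(x)\le\min(x^{1+\eta},x^2/x_0),\qquad \Phi(x)\ge x^{1+\eta}/3\ \ (x\ge x_0).\tag{4}$$
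We measure the difficulty of a target by
$$V(K,\lambda)=\inf_{Z_0=0}\mathbb E\,[\Phi(\Delta)+\lambda\operatorname{Alt}(Z)].$$

**Definition 2.** A *digit family* is a family of subsets of the unit ball of a fixed space, of the form
$$K_Q=\bigcup_\alpha\big\{P_\alpha(1/Q)\,(1,d/Q):d\in\{0,\dots,Q-1\}^D\big\}.$$
Here the $P_\alpha$ are finitely many matrix polynomials with integer coefficients, independent of $Q$. The integer vector $(\alpha,d)$ is a *name* of the corresponding point. The family is *reachable* if some bi-martingale from $0$ stays in the unit ball and ends in $K_Q$, except with probability $Q^{-\omega(1)}$.

### 4.2 Networks

A *network* has finitely many *slots*. Alice owns the even slots and Bob the odd ones. Each slot $i$ has a successor $i+1$. The slots form a cycle of length at least ten, possibly with a path leading into it. Two slots are adjacent if one succeeds the other.

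Slot $i$ has coordinates $z_i=(m_i,c_i)$, called its *mass* and *content*. It also has a compact set of legal contents, of norm at most $\bar c$, where $\bar c\ge2$. Let $C_i$ be the convex cone generated by the vectors $(1,c)$ with $c$ legal.

For legal contents $c,c',c''$ and an integer $p\ge2$, we define two kinds of points. Slots that are not listed are zero.

- A *node at $i$* has $z_i=(1,c)$ and $z_{i+1}=(1,c')$.
- An *exit at $i$* has $z_i=p(1,c)$, $z_{i+1}=(1,c')$ and $z_{i+2}=-(p-1)(1,c'')$.

From the node at $i$, the owner of $i$ can take a *step*. The step is a martingale move to this exit with probability $1/p$, and otherwise to the node at $i+1$ with contents $c',c''$. A *network target* is a compact set of nodes and exits, possibly with extra coordinates.

Slots $i,i+1$ *share a digit* if some coordinate of their legal contents takes a common integer value whenever they occur together in a point of the target. We write $x_i,x_{i+1}$ for that coordinate of $c_i,c_{i+1}$.

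**Lemma 1.** Let a network target and a bi-martingale lie in the ball of radius $\rho\ge1$. For some $M=O(\bar c^{\,2}\rho)$ with $M\ge1$, the following hold at all times:
$$|z_i||z_j|\le Me_t\quad\text{if $i,j$ are nonadjacent and have different owners},\tag{5}$$
$$|z_{i+1}|\operatorname{dist}(z_i,C_i)\le Me_t.\tag{6}$$
If the network is a cycle and $i,i+1$ share a digit, then for all integers $|\gamma|\le\bar c+1$,
$$|x_im_{i+1}-m_ix_{i+1}|\le Me_t,\tag{7}$$
$$(x_i-\gamma m_i)^+\big((\gamma+1)m_{i+1}-x_{i+1}-3\bar c\,m_{i-1}\big)^+\le Me_t.\tag{8}$$

*Proof of Lemma 1.* By (3), and by the martingale property for (7), it suffices to show that each left side vanishes on the target. This is immediate for (5) and (7). For (6), $z_i\notin C_i$ only when $i$ is the third slot of an exit, and then $z_{i+1}=0$.

For (8), consider the points with $z_i\ne0$. At a node or exit at $i$, both factors are positive only if the shared integer lies strictly between $\gamma$ and $\gamma+1$. At an exit at $i-1$, the second bracket is at most $(p-1)(2\bar c+2)-3\bar cp\le0$. In the remaining cases it equals $-3\bar c$. ∎

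The next lemma says that a bi-martingale with small error follows the steps in order. Number the slots $0,1,2,\dots$ along the successor path from slot $0$, so that slots on the cycle receive many numbers. In *stage $n$*, the slots $n,\dots,n+3$ are *active* and the others are *stray*. Put
$$\mathrm{err}_n=Me_t+\sum_{i\text{ stray}}|z_i|.$$
Stage $0$ starts at time $0$. Stage $n$ ends as soon as (a) $\mathrm{err}_n\ge1/100$, (b) $t=T$, or (c) $m_{n+1}\le1/2$, with ties resolved in this order. Stage $n+1$ starts only in case (c).

**Lemma 2.** Suppose that each player's masses always sum to one, and that initially $m_1>1/2$ and $\mathrm{err}_0=O(Me_0)$.

1. When stage $n\ge1$ starts, $m_n=1/2$, and each of $|m_{n+1}-1|$, $|m_{n+2}-1/2|$, $|z_{n-1}|$, $|z_{n+3}|$ is at most $3\,\mathrm{err}_{n-1}$.
2. In case (b), a nearest target point is a node or exit at $n$ or $n+1$.
3. At the start and at the end of stage $n$, the expectation of $\mathrm{err}_n$ is $O((n+1)\bar cMe_0)$. Here $\mathrm{err}_n$ counts as zero if the stage is not reached.

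*Proof of Lemma 2.* See Appendix A. ∎

### 4.3 Amplification

**Proposition 1.** Let $K_Q$ be a reachable digit family with $V(K_Q,\lambda)\ge v$, where $0<\lambda\le v\le k^{-10}$ may depend on $Q$. There is a reachable digit family $K'_Q$ such that, for large $Q$,
$$V(K'_Q,\ \lambda k^{-2-21\eta})\ge vk^{-1-22\eta}.$$

We give the construction here. Write $K=K_Q$, $s=\sqrt k/Q$ and $R=kQ^2$. Fix $J$ such that all coordinates in $K$ are multiples of $Q^{-J}$. A *grid point* is a vector in the space of $K$ whose coordinates have the form
$$-2k+\sum_{j=-J}^{1/\eta}Q^jd_j,\qquad d_j\in\{0,\dots,Q-1\}.$$
These digits are its name. Every vector of norm at most $2k$ with coordinates in $Q^{-J}\mathbb Z$ is a grid point.

Take a cycle with slots $0,\dots,29$, with $p=k$ and $\bar c=Q$. Slots $2,\dots,24$ hold the name of a grid point $g$. Slots $16,\dots,24$ also hold the name of a point $\kappa\in K$. Within any one exit, the slots holding a name of $g$ agree, and likewise for $\kappa$.

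Add two extra vectors $u,w$ in the space of $K$, each divided between the players as that space is. The target $\tilde K$ consists of all exits, with
$$(u,w)=\begin{cases}(0,g)&\text{for exits at }5,\dots,13,\\ (\kappa,\,g+s\kappa)&\text{for exits at }14,\dots,22,\\ \text{any two grid points}&\text{for the other exits.}\end{cases}$$
Let $z^0$ be the node at $0$ with $u=w=0$, and put $K'_Q=(\tilde K-z^0)/R$. Since $k$, $s$ and $R$ are powers of $Q$, this is a digit family.

To reach it, the players step around the cycle, starting each lap with $u=0$ and naming $g=w$. At node $14$ they run the bi-martingale $X$ that reaches $K$, with $(u,w)=(X,g+sX)$. They then name its endpoint $\kappa$. In the steps at $23$ and $24$, the mover sends his or her part of $u$ to $k\kappa$ at the exit and to $0$ otherwise. All other steps leave $u$ and $w$ unchanged.

They give up if a run of $X$ fails, if $|w|>k$ after a run, or after $kQ$ laps. The second event has probability $O(e^{-Q/2})$ by Azuma's inequality, and the third has probability at most $e^{-Q}$. Thus $K'_Q$ is reachable.

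*Proof of Proposition 1.* The bound on $V$ is proved in Appendix A. ∎

### 4.4 From targets to a Boolean function

The sets $K_Q$ grow with $Q$. The next proposition replaces them by one finite set, leaving $Q$ only in the starting point.

**Proposition 2.** For every reachable digit family, there are a finite rational set $K^*$ and points $z_Q$ with the following properties.

1. Some bi-martingale from $z_Q$ stays in a fixed box and ends in $K^*$, except with probability $Q^{-\omega(1)}$.
2. Fix any bounded set. Suppose that a bi-martingale from $z_Q$ stays in it, has at most $r$ alternations, and ends at mean squared distance $\varepsilon$ from $K^*$. Then some bi-martingale from $0$ with at most $r$ alternations ends at mean squared distance $O(Q^{33}\varepsilon)$ from $K_Q$.

**Proposition 3.** Let $K^*$ be a finite rational subset of a box. There are a Boolean function $f$ and a constant $C$ such that each $z$ in the box has a prior $\mu_z$ and a number $I_z$ with the following properties.

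1. If some bi-martingale from $z$ stays in the box and ends in $K^*$ except with probability $\varepsilon$, then $IC_{\mu_z}(f)\le I_z+C\varepsilon$.
2. Every correct $r$-round protocol $\pi$ yields a bi-martingale from $z$, in a fixed bounded set and with at most $r$ alternations, that ends at mean squared distance at most $C(IC_{\mu_z}(\pi)-I_z)$ from $K^*$.

*Proof of Propositions 2 and 3.* See Appendix A. ∎

*Proof of Theorem 2.* Start with the reachable digit family $\{-1,1\}^2$, where each player owns one coordinate. A path from $0$ with no alternation ends at distance at least one from it. So $V\ge v_0$ with $\lambda_0=v_0=k^{-10}$.

Apply Proposition 1 a fixed number $n$ of times. We obtain a reachable digit family with $V(K_Q,\lambda_n)\ge v_n$, where
$$v_n=k^{-10-n(1+22\eta)},\qquad v_n/\lambda_n=k^{n(1-\eta)}.$$
If $r\le k^{n(1-\eta)}/2$, every bi-martingale from $0$ with at most $r$ alternations has $\mathbb E\Phi(\Delta)\ge v_n/2$. By (4), it has $\mathbb E\Delta^2\ge x_0v_n/2$.

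Propositions 2 and 3 give one function $f$, independent of $Q$. Under the prior $\mu_{z_Q}$ they yield
$$\Gamma_f(r)\ge\Omega(Q^{-33}x_0v_n)-Q^{-\omega(1)}\ge k^{-n(1+22\eta)-13-1/\eta}.$$
Given a large $r$, take the least power of two $Q$ with $k^{n(1-\eta)}\ge2r$. Then $\Gamma_f(r)=\Omega(r^{-a})$, where
$$a=\frac{n(1+22\eta)+13+1/\eta}{n(1-\eta)}.$$
Choosing $\eta$ small and then $n$ large gives $a<1+\delta$. ∎

Together, the two theorems determine the exponent.

**Corollary 1.**
$$\lim_{N\to\infty}\liminf_{\varepsilon\to0}\frac{\log r(N,\varepsilon)}{\log(1/\varepsilon)}=\lim_{N\to\infty}\limsup_{\varepsilon\to0}\frac{\log r(N,\varepsilon)}{\log(1/\varepsilon)}=1.$$

## Appendix A: Deferred Proofs

### Proof of Lemma 2

**Statement 1.** By induction, $m_n>1/2$ when stage $n-1$ starts. So $m_n=1/2$ when that stage ends in case (c). Since masses sum to one, $|m_{n+2}-1/2|\le\mathrm{err}_{n-1}<1/100$. Then (5) gives $|z_{n-1}|\le3Me_t$. The bound on $m_{n+1}$ follows by summing masses, and slot $n+3$ was stray.

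**Statement 2.** Here $\Delta<1/100$. A nearest target point therefore has $m_{n+1}>0$ and no nonzero stray slot. This leaves only the stated points.

**Statement 3.** The claim is trivial if stage $0$ ends at once. Otherwise, throughout each stage $n$, we have $m_{n+1}\ge1/2$, and one of $m_n,m_{n+2}$ is at least $1/3$. Thus each player has an active slot of mass at least $1/3$ whose successor is also active.

Every stray slot of the other player either precedes this slot or is nonadjacent to it. By (5) and (6), each stray $z_i$ is within $3Me_t$ of $C_i$. Hence the total stray mass $S_n$ satisfies
$$S_n\ge-O(Me_t),\qquad \mathrm{err}_n\le\bar cS_n+O(\bar cMe_t).$$
Within a stage, $S_n$ is a martingale. At a change of stage,
$$S_{n+1}=S_n+m_n-m_{n+4}\le S_n+6Me_t.$$
So the expected stray mass grows by at most $O(Me_0)$ per stage. ∎

### Proof of Proposition 1

Suppose that some bi-martingale violates the bound. Rescale it so that it starts at $z^0$ and has target $\tilde K$.

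We make two modifications. First, replace one mass of each player by one minus the sum of that player's other masses. Second, stop when $|Z-z^0|=2R$. By (4), the first multiplies $\mathbb E\Phi(\Delta/R)$ by at most a constant. So does the second: at the stopping point the loss is at most $\Phi(3)$, while by Jensen's inequality the expected loss from continuing is at least $\Phi(1)$. Thus
$$\mathcal E:=\mathbb E\Phi(\Delta/R)=O(vk^{-1-22\eta}),\qquad\lambda\,\mathbb E\operatorname{Alt}(Z)\le k^{1-\eta}v.\tag{9}$$

Lemmas 1 and 2 apply with $M=kQ^5$. For $6\le n\le22$, let $u^\circ$ be the part of $u$ held by the player who does not own $n$. All exits with $m_n>0$ have $|u|\le1$, so (3) also gives
$$m_n^+\,(|u^\circ|-1)^+\le Me_t.\tag{10}$$

**Step 1. Digits can be rounded.** Suppose that a digit is held by slots $n-2,\dots,n+1$, and that
$$m_n\ge1/30,\qquad Me_t\le Q^{-8}m_n.\tag{11}$$
We claim that $x_n/m_n$ is within $O(1/Q)$ of an integer.

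First consider any $i\in\{n-2,n-1,n\}$ with
$$m_i,m_{i+1}>0,\qquad Me_t\le Q^{-4}m_im_{i+1},\qquad m_{i-1}\le2Q^{-2}m_{i+1}.$$
By (6), $\rho=x_i/m_i$ satisfies $|\rho|\le Q+1$. With $\gamma=\lfloor\rho\rfloor$, inequalities (7) and (8) give
$$(\rho-\gamma)(\gamma+1-\rho-7/Q)^+\le Q^{-4}.$$
So $\rho$ is within $O(1/Q)$ of an integer.

Such an $i$ exists. By (5), $|m_{n-3}|\le Q^{-8}$ and $m_{n-1}+m_{n+1}=1+o(1)$. If $m_{n-1}\le Q^{-2}$, take $i=n$. Otherwise take $i=n-1$ if $m_{n-2}\le Q^{-2}m_n$, and $i=n-2$ if not. In the last two cases, (7) transfers the conclusion to slot $n$.

**Step 2. Attempts.** Let $\zeta$ be the first time that $Me_t\ge Q^{-9}$. By (4) and (9), $e_0=O(R\sqrt{\mathcal E})=O(Rk^{-5})$. Hence $\zeta>0$ and $\Pr(\zeta\le T)=o(1)$.

Call a slot *heavy* if its mass exceeds $1/30$. Each player always has a slot of mass at least $1/15$. Up to time $\zeta$, heavy slots satisfy (11), and heavy slots of different players are adjacent by (5).

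An *attempt* begins at the next time before $\min(\zeta,T)$ that $m_{12}\ge1/2$. It ends at $\zeta$, at $T$, when $m_6\ge1/2$, or when $m_{22}\ge1/2$, with ties resolved in this order. We look for another attempt only after the last kind of ending.

Before an attempt ends, Alice has a heavy slot other than $6$ and $22$. Otherwise her masses would sum to at most $1/2+14/30<1$. She cannot have heavy slots in both $\{8,\dots,20\}$ and $\{24,26,28,0,2,4\}$. Heaviness is an open condition, so by continuity she keeps a heavy slot in the first set. Consequently, all heavy slots lie in $\{6,\dots,22\}$ throughout the attempt.

By Step 1, each heavy slot determines a rounded name of $g$. By (7), all heavy slots determine the same name. By continuity, this name is constant during the attempt. At an ending with $m_{22}\ge1/2$, slots $21$ and $22$ likewise determine a common name of $\kappa$. If a rounded name is illegal, we let it denote a fixed grid point or a fixed point of $K$, respectively.

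**Step 3. Reading $u$ and $w$.** Let $\sigma<\min(\zeta,T)$ be the beginning or the end of an attempt. Then $m_j\ge1/2$ for some $j\in\{6,12,22\}$. Put $(u^*,w^*)=(\kappa,g+s\kappa)$ if $j=22$, and $(u^*,w^*)=(0,g)$ otherwise.

We read twice: once with $n=j$, and once with $n$ a slot of Bob's of mass at least $1/15$. A superscript $\circ$ again denotes the part held by the player who does not own $n$.

The reading lasts until the first time $\tau\ge\sigma$ at which $m_n\le1/30$, or $Me_t\ge Q^{-8}m_n$, or $t=T$, with ties resolved in this order. We say that it *fails* in the second case and *terminates* in the third. Given the past at $\sigma$, define a probability measure $\Pr'$ by the density
$$\frac{m_n(\tau)-1/30}{m_n(\sigma)-1/30}.$$
It gives no weight to the first case. Under $\Pr'$, the vectors $u^\circ,w^\circ$ are martingales, because their products with $m_n$ are martingales.

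By Step 1, the rounded names in slot $n$ that define $(u^*,w^*)$ are constant until $\tau$. If the reading terminates, then $\Delta\le Q^{-8}m_n/M=O(Q^{-11})$. A nearest exit then has $m_n>0$ and carries these same names. So it has $(u,w)=(u^*,w^*)$. If the reading fails, then $|u^\circ|\le2$ by (10), and $|w|=O(R)$.

Put $y=\mathbb E'[\Delta;\text{ terminates}]$ and $\phi=\Pr'(\text{fails})$. At time $\sigma$ we obtain
$$|(u-u^*)^\circ|\le y+3\phi,\qquad |(w-w^*)^\circ|/s\le y/s+k\phi.\tag{12}$$

The same bounds hold for both players at the two remaining kinds of ending.

- At $\zeta$, take any $\kappa\in K$, put $(u^*,w^*)=(\kappa,g+s\kappa)$, $y=0$ and $\phi=1$, and use (10).
- At $T<\zeta$, a nearest exit is at one of $6,\dots,21$ and carries the attempt's name of $g$. Take its $(u,w)$ as $(u^*,w^*)$, with $y=\Delta$ and $\phi=0$.

**Step 4. Summing the errors.** A reading made at the beginning of an attempt is over once that attempt ends at slot $22$. A reading made at that end is over once the next attempt begins. Hence at most four readings are in progress at time $\min(\zeta,T)$, and only these can fail or terminate.

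On termination, the density above is $O(k)$. Jensen's inequality therefore gives
$$\mathbb E\sum\Phi(y/R)=O(k)\,\mathcal E,\tag{13}$$
where the sum runs over all readings and endings.

Put $\varepsilon_0=Q^{-9}/M$. At a failure, and at $\zeta$, we have $e_t\ge\varepsilon_0$. It follows that $e_t\le2\,\mathbb E_t[\Delta;\Delta\ge\varepsilon_0/2]$. At a failure the density is $O(Q^8Me_t)$, and at $\zeta$ we have $Q^9Me_t=1$. Since $\varepsilon_0/(2R)\ge k^{-3}\ge x_0$, (4) yields
$$\mathbb E\sum\phi=O(Q^9M)\,\mathbb E[\Delta;\Delta\ge\varepsilon_0/2]=O(Q^9MRk^{3\eta})\,\mathcal E=O(k^{2+19\eta})\,\mathcal E.\tag{14}$$

**Step 5. Merging the two copies.** Consider an attempt that begins at $\sigma$, and condition on the past. Put
$$U_t=u_t-u_\sigma,\qquad W_t=(w_t-w_\sigma)/s.$$
Let $\kappa$ now denote the value of $u^*$ at the end of the attempt. Either $\kappa\in K$, or $\kappa=0$ and this is the last attempt. We call the case $\kappa\notin K$ an *abort*.

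Let $y$ and $\phi\le4$ now denote the totals over this attempt. By (12), at its end,
$$|U-\kappa|\le y+3\phi,\qquad|W-\kappa|\le y/s+k\phi.$$

Put $\theta=k^{-1/\eta}$, so that $\Phi(\theta)/\theta\le1/k$. Define $X$ as $U$ plus the difference $W-U$, where the difference is stopped when its norm reaches $\theta$. Then $X$ is a bi-martingale from $0$, and it alternates only when $Z$ does.

Put $b=y\,\mathbf 1\{y>\theta/4\}$. Let $F$ be the event that the difference is stopped or that $k\phi>\theta$. The submartingale $(|W-U|-\theta/2)^+$ ends at most at $2b+2k\phi$. Hence
$$\Pr(F)=O(\mathbb E[b+k\phi]/\theta).$$
On $F$, we have $|X-\kappa|\le b+3\phi+2\theta$. Outside $F$, we have $X=W$ and $\Phi(k\phi)\le\phi$. Convexity and (4) also give $b\,\Phi(\theta)/\theta\le4\Phi(b)$. Therefore
$$\mathbb E\Phi(|X-\kappa|)=O\big(\mathbb E[\Phi(y/s)+\Phi(b)+\phi]\big).$$
By (4), $\Phi(y/s)\le kQ^6\,\Phi(y/R)$. Since $\theta/(4R)\ge x_0$, (4) also gives $\Phi(b)\le3R^{1+\eta}\Phi(y/R)$. Combining these bounds with (13) and (14),
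$$\mathbb E\sum_{\text{attempts}}\Phi(|X-\kappa|)=O(k^{2+19\eta})\,\mathcal E.\tag{15}$$

**Step 6. Counting.** Write $V=V(K,\lambda)$. After an abort, continue $X$ by a translate of a nearly optimal bi-martingale for $V$. For each attempt, conditionally on its past, the definition of $V$ gives
$$V\le\mathbb E\big[2\Phi(|X-\kappa|)+\lambda\operatorname{Alt}(X)\big]+(2V+\lambda)\Pr(\text{abort}).$$
Let $\mathcal A$ be the number of attempts. They occupy disjoint time intervals, and at most one aborts. Summing and using (9) and (15),
$$(\mathbb E\mathcal A-2)V\le O(k^{1-3\eta}v)+k^{1-\eta}v+\lambda=o(kv).\tag{16}$$

It remains to show that $\mathbb E\mathcal A=\Omega(k)$. Consider the first $\lfloor k/20\rfloor$ stages of Lemma 2. The probability that one of them ends in case (a) is $O(k^2QMe_0)=o(1)$.

In stage $n$, the martingales $m_n,m_{n+1}$ start below $2$ and stay above $-1$, by (6) and the stopping rule. Case (b) requires one of them to reach $k-1$, which has probability at most $6/k$.

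So with probability at least $1/2$, all these stages end in case (c), before $\zeta$. On this event only active slots have mass at least $1/2$, and $m_{n+1}>1/2$ when stage $n$ starts. Each lap of thirty stages then contains an attempt that ends at slot $22$. Thus $\mathbb E\mathcal A=\Omega(k)$, which contradicts (16) because $V\ge v$. ∎

### Proof of Proposition 2

Write $Q=2^l$ and $P_\alpha(q)=\sum_{j=0}^JP_{\alpha,j}q^j$, with $J\ge1$.

**Step 1. A network that generates the points.** Let $\Xi$ be the cube of vectors $\xi=(p_j,y_j)_{j=0}^J$ with $p_j\in[0,1]$ and $y_j\in[0,1]^D$. For $b\in\{0,1\}^D$, define
$$L_b\xi=\big(2^{-j}p_j,\ 2^{-j-1}(y_j+p_jb)\big)_j.$$
This linear map preserves $\Xi$ and has norm at most one. Put $\xi^*=(1,0)_j$. By induction,
$$L_{b_1}\cdots L_{b_c}\xi^*=\big(2^{-jc}(1,y)\big)_j,\qquad y=\sum_{i\le c}2^{-i}b_i.$$
Define
$$\Lambda^A\xi=\Big(\sum_jP^A_{\alpha,j}(p_j,y_j),\ p_1,\ y_0\Big),$$
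where $P^A$ denotes Alice's rows, and define $\Lambda^B$ likewise. Call the three components $(w,q,y)$. For $c=l$, they are the player's part of $P_\alpha(1/Q)(1,y)$, the number $1/Q$, and $y$. For each player, fix a symmetric rational box that contains the unit ball and the images of $\Xi$ for all $\alpha$.

Network $\alpha$ has $p=2$, a path $0,1,2,3$, and a cycle $4,\dots,13$. The legal contents on the path are the points of the owner's box. A legal content on the cycle has one block for each $b$. One block equals $(1,\xi)$ with $\xi\in\Xi$, and the others vanish.

The target consists of the exits and nodes below. In each of them, any slots $i,i+1$ that occur, with $4\le i\le12$, must use the same block.

- Exits at $2$ and $3$: the mover's old content equals $\Lambda L_b\xi$, where $(b,\xi)$ is the new content and $\Lambda$ is the mover's map.
- Exits at $12$ and $13$: the mover's old $\xi$ equals $L_{b'}\xi'$, where $(b',\xi')$ is the new content.
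- Exits at all other slots: the mover's old and new contents are equal.
- Nodes at $7$ in which both players have $\xi=\xi^*$.

The two players' contents are linked only through the choice of block. So the target is a finite union of products of rational polytopes.

**Step 2. The set $K^*$.** Give each player coordinates $(w,q,y)$ in that player's box. Give Bob also a flag vector, with one coordinate for each pair $(\alpha,\sigma)$, where $\sigma=\pm1$.

For each $\gamma=(\alpha,\sigma,\sigma')$ with $\sigma'=\pm1$, add a copy of network $\alpha$. Let $F_\gamma$ be $\sigma'$ times the unit flag vector of $(\alpha,\sigma)$. Copy $\gamma$ is *idle* if it is at node $0$ with contents $(w^A,q^A,\sigma y^A)$ and $(w^B,q^B,\sigma'y^B)$.

*Piece $\gamma$* is the set of points at which the flag equals $F_\gamma$, copy $\gamma$ is in its target, and all other copies are idle. The union of the pieces is a finite union of products of rational polytopes. Let $K^*$ consist of their vertices. At $z_Q$, both players have $(w,q,y)=(0,1/Q,0)$, the flag is zero, and all copies are idle.

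For property 1, keep all copies idle while $w$ moves to a point $P_\alpha(1/Q)(1,y)\in K_Q$. Alice then moves $y^A$ to $\sigma y$, with a fair sign $\sigma$. Bob moves $y^B$ to $\sigma'y$ and the flag to $F_\gamma$, with a fair sign $\sigma'$. The players next step through copy $\gamma$ using the binary digits of $y$. They either exit or reach the target node in lap $l$. Two more moves lead to vertices.

**Step 3. Selecting a copy.** We now prove property 2. Measure $\Delta$ from the union of the pieces, which can only decrease it. As before, at the cost of a constant factor, assume that each player's masses sum to one in each copy.

Stop at the first time $\tau$ that $\sum_\gamma|m_0^\gamma-1|\ge1/2$ or $e_t\ge c_1$, where $c_1$ is a small constant. Since $m_0\in\{0,2\}$ on each network target, $\tau\le T$. Write $e=e_\tau$, so that $\mathbb Ee^2=O(\varepsilon)$.

Suppose that $e<c_1$. Then $|m_0^\gamma-1|=\Omega(1)$ for some $\gamma$. The product of $|m_0^\gamma-1|$ with the flag's distance from $F_\gamma$ vanishes on every piece. By (3), the flag is $F_\gamma+O(e)$. Since $\langle F_\gamma,F_{\gamma'}\rangle\le0$ for $\gamma'\neq\gamma$, the nearest piece at time $T$ is $\gamma$ with conditional probability $1-O(e)$.

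By the martingale property, the other copies are idle up to $O(e)$ at time $\tau$. Copy $\gamma$ has expected terminal distance $O(e)$ from its target. In that copy $m_0\ge1/2$. Two applications of (5) show that $m_1=1+O(e)$ and that all slots other than $0,1,2$ are $O(e)$. So Lemma 2 applies to this copy from time $\tau$, with $M$ a large constant.

**Step 4. Unwinding the copy.** We claim that at time $\tau$,
$$(z_0+2z_2)\otimes z_1=\int(1,\omega)\otimes(1,\omega')\,d\nu+O(Q^{11}e),\tag{17}$$
where $\nu$ is a nonnegative measure on pairs $(\omega,\omega')$ of two kinds:

- $(\Lambda^A\xi,\Lambda^B\xi)$, with $\xi=L_{b_1}\cdots L_{b_c}\xi^*$ and $c\le l$;
- bounded pairs whose $q$-components are both at most $1/(2Q)$.

We choose $b_c$ when the stage of slot $5$ starts in lap $c$. At that time, slots $5,6,7$ have masses near $1/2,1,1/2$. On the target, the first coordinates of a slot's blocks sum to its mass, so this identity holds up to $O(e_t)$. Hence some block $b_c$ of slot $6$ has norm $\Omega(1)$.

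Apply (3) to different blocks of adjacent slots. The other blocks of slots $5$ and $7$ are $O(e_t)$. So block $b_c$ of slot $5$ has norm $\Omega(1)$, and the other blocks of slot $6$ are $O(e_t)$ as well.

Give each active slot a *value*, which is linear in its content. On the path, the value is the content itself. In lap $c$, let $\xi_b$ be the $\xi$-part of block $b$. The value is
$$\Lambda L_{b_1}\cdots L_{b_{c-1}}\sum_bL_b\xi_b\ \text{ before $b_c$ is chosen},\qquad\Lambda L_{b_1}\cdots L_{b_c}\sum_b\xi_b\ \text{ afterwards}.$$
With slots numbered as in Lemma 2, let $\hat a$ be the sum of $2^{\lfloor i/2\rfloor}(m_i,\text{value}_i)$ over Alice's active slots. Define $\hat b$ likewise for Bob. At time $\tau$, $\hat a\otimes\hat b$ is the left side of (17), up to $O(e)$.

Within stage $n$, the product $\hat a\otimes\hat b$ is a martingale of size $O(2^n)$. It vanishes at exits at $n$ and $n+1$, because the mover's two terms cancel. At a target node in lap $c$, it is a positive multiple of $(1,\Lambda^A\xi)\otimes(1,\Lambda^B\xi)$, with $\xi=L_{b_1}\cdots L_{b_c}\xi^*$.

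Stop just after choosing $b_{l+C}$, for a large constant $C$. At that time $\hat a\otimes\hat b$ is a positive multiple of a product of the second kind, by Statement 1 of Lemma 2. The same is true at target nodes with $c>l$.

Errors arise from changing stages, choosing a block, discarding case (a), and passing to a nearest point in case (b). Each is $O(2^n)$ times $\mathrm{err}_n$ at the start or end of a stage $n\le10l+O(1)$. By Lemma 2, their total expectation is $O(lQ^{10}e)$. This proves (17).

**Step 5. The new bi-martingale.** Let $[\,\cdot\,]$ denote the $(w,q)$-part of a content. Put $p^A=(w^A,q^A)$ and $p^B=(w^B,q^B)$. Define
$$h=1+\sum_\gamma(1-m_0^\gamma),$$
$$H^A=p^A+\sum_\gamma\big([z_0^\gamma+2z_2^\gamma]-p^A\big),\qquad H^B=p^B+\sum_\gamma\big([z_1^\gamma]-p^B\big).$$
Up to time $\tau$, $h$ lies in $[1/2,3/2]$ and depends only on Alice's coordinates. Under the measure with density $h_\tau$, the pair $(H^A/h,H^B)$ is therefore a bounded bi-martingale with at most $r$ alternations.

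Write $\tilde{\mathbb E}$ for expectation under this measure, and $\bar w,\bar q$ for the components of this bi-martingale at $\tau$. They start at $0$ and at $(1/Q,1/Q)$.

Put $\epsilon=CQ^{13}e$, with $C$ large, and first suppose that $\epsilon\le1$. By Step 3 and (17), we may normalize $\nu$ to a probability measure. Its means and its Alice–Bob cross moments are then those of a single point, up to $O(Q^{11}e)$. That point has components $\bar w,\bar q$.

For each player, consider the relative deviation $Qq-1$. Call these deviations $\rho,\rho'$ under $\nu$, and $\bar\rho,\bar\rho'$ for $\bar q$. On the support of $\nu$, either $\rho=\rho'\in\{0\}\cup[1,\infty)$, or $\rho,\rho'\le-1/2$. In both cases $\rho\rho'\ge(|\rho|+|\rho'|)/4$.

Put $\beta=\int(|\rho|+|\rho'|)\,d\nu=O(Q)$. Then
$$\bar\rho\bar\rho'\ge\beta/4-\epsilon,\qquad|\bar\rho|,|\bar\rho'|\le\beta+\epsilon.$$
So $\bar\rho\bar\rho'\ge\beta/8$ if $\beta>8\epsilon$, and $|\bar\rho\bar\rho'|\le81\epsilon^2$ otherwise. If $\epsilon>1$, put $\beta=0$ and use $|\bar\rho\bar\rho'|=O(Q^2\epsilon^2)$.

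The bi-martingale property gives $\tilde{\mathbb E}[\bar\rho\bar\rho']=0$. Hence $\tilde{\mathbb E}[\beta;\beta>8\epsilon]=O(Q^2)\,\tilde{\mathbb E}\epsilon^2$, and so
$$\tilde{\mathbb E}\beta^2=O(Q^3)\,\tilde{\mathbb E}\epsilon^2.$$

When $\epsilon\le1$, all but $\beta$ of the mass of $\nu$ lies on pairs of the first kind with $c=l$. In such a pair, both players have the same $y\in Q^{-1}\mathbb Z^D$. The two players' $y$-components have covariance $O(\epsilon)$ under $\nu$. So each has variance $O(\beta+\epsilon)$.

Distinct lattice points are at least $1/Q$ apart. Thus a single such pair carries all but $O(Q^2(\beta+\epsilon))$ of the mass. It follows that $\operatorname{dist}(\bar w,K_Q)=O(Q^2(\beta+\epsilon))$, and this bound is trivial when $\epsilon>1$. Finally,
$$\tilde{\mathbb E}\operatorname{dist}(\bar w,K_Q)^2=O(Q^7)\,\tilde{\mathbb E}\epsilon^2=O(Q^{33}\varepsilon).\qquad∎$$

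### Proof of Proposition 3

**Step 1. The function.** Add zero coordinates so that both players have the same number. Let $L$ be a common denominator of $K^*$. Encode each coordinate $z_j$ by the two *counts* $H\pm Lz_j$. Choose integers $H,G$ so that all counts lie in $[0.9G,G)$ on the box. Each player's counts have the same constant sum $n$.

Give each count a group of $G$ inputs. Alice's groups form a set $X_0$, and Bob's form a set $Y_0$. Let $\mathcal R$ be the family of rectangles $R=S_R\times T_R\subseteq X_0\times Y_0$ whose numbers of elements in the groups are the counts of a point of $K^*$. Note that $|\mathcal R|\ge2$.

Add rows $x_*$ and $x_R$, and columns $y_*$, $y_0$ and $y_R$, for $R\in\mathcal R$. Put $f=0$ on the following cells, and $f=1$ elsewhere:

- $X_0\times\{y_*\}$ and $\{x_*\}\times Y_0$;
- $(x_R,y_{R'})$ for $R\ne R'$;
- $\{x_R\}\times(Y_0\setminus T_R)$ and $(X_0\setminus S_R)\times\{y_R\}$.

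**Step 2. A weight matrix.** Let $\beta=\sqrt{2/3}$, and let $c>0$ be small. For $x\in X_0$ and $y\in Y_0$, put
$$\Theta(x,y)=\beta/n,\quad\Theta(x,y_0)=c/\sqrt n,\quad\Theta(x_*,y_*)=\beta,$$
$$\Theta(x_*,y_0)=\Theta(x_R,y_0)=c,\quad\Theta(x_R,y_R)=1.$$
All other entries are zero. In particular, $\Theta$ vanishes wherever $f=0$. Call the 1-rectangles
$$(S_R\cup\{x_R\})\times(T_R\cup\{y_0,y_R\})\quad\text{and}\quad\{x_*,x_R\}\times\{y_*,y_0,y_R\}$$
*main* and *spare*, respectively.

After merging identical rows and columns isometrically, $\Theta$ restricts on each of them to
$$\begin{pmatrix}\beta&c&0\\0&c&1\end{pmatrix}.$$
The squared spectral norm of this matrix is $1+c^2+3c^4+O(c^6)$. Its top singular value is simple, with positive unit singular vectors $(p_1,p_2)$ and $(q_1,q_2,q_3)$.

Consider a 1-rectangle that lies in no main or spare rectangle.

- If it contains no cell $(x_R,y_R)$, its spectral norm is at most $\beta/0.9+O(c)<1$.
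- If it contains $(x_R,y_R)$, then either $x_R$ is its only row, or it lies in $(S_R\cup\{x_*,x_R\})\times\{y_0,y_R\}$. Its squared norm is then at most $1+c^2+2c^4+O(c^6)$.

Fix a small $c$, and rescale $\Theta$ so that main and spare rectangles have norm one. The rectangles just considered then have norm strictly below one.

**Step 3. The supporting hyperplane.** For a distribution $\nu$ on the support of $\Theta$, define
$$\ell(\nu)=-\mathcal H(\nu)-2\sum\nu\log\Theta=2\sum_{x,y}\nu(x,y)\log\frac{\nu(x,y)}{\Theta(x,y)\sqrt{\nu_X(x)\nu_Y(y)}}.$$
This function is bounded. By (1),
$$IC_\mu(\pi)=-\ell(\mu)+\mathbb E\,\ell(\nu_\Pi).\tag{18}$$
Suppose that $\nu$ is supported in a 1-rectangle. The denominators above then sum to at most one. The log-sum and Pinsker inequalities give
$$\ell(\nu)\ge2\big(1-\sqrt{\nu_X}^{\top}\Theta\sqrt{\nu_Y}\big)\ge0,\qquad\ell(\nu)\ge\big\|\nu-\Theta\circ(\sqrt{\nu_X}\otimes\sqrt{\nu_Y})\big\|_1^2.$$

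On a main or spare rectangle, let $p,q$ be the top singular vectors of the restriction of $\Theta$. Put $\nu^*=\Theta\circ(p\otimes q)$. Its marginals are $p\circ p$ and $q\circ q$, so $\ell(\nu^*)=0$. The two inequalities and the spectral gap give
$$\|\nu-\nu^*\|_1^2=O(\ell(\nu))\tag{19}$$
for every $\nu$ on that rectangle.

**Step 4. The prior.** Let $n_g,n'_g$ be the players' counts at $z$. For $x$ and $y$ in group $g$ of the respective player, put
$$a(x)=\frac{p_1n_g}{G\sqrt n},\quad a(x_*)=(|\mathcal R|-1)p_1,\quad a(x_R)=p_2,$$
$$b(y)=\frac{q_1n'_g}{G\sqrt n},\quad b(y_*)=q_1,\quad b(y_0)=q_2,\quad b(y_R)=q_3.$$
Let $\mu_z$ be proportional to $\Theta\circ(a\otimes b)$, and put $I_z=-\ell(\mu_z)$. Neither the normalizing constant nor $\mu_z(X_0\times Y_0)$ depends on $z$.

**Property 1.** A message can split the sender's weight vector into any nonnegative summands. The weights are affine in $z$, so the players can follow the given bi-martingale with the same probabilities.

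At a point of $K^*$, they split uniformly over the sets with the prescribed counts. This selects a rectangle $R$, with weights $p_1/\sqrt n$ on $S_R$ and $q_1/\sqrt n$ on $T_R$. Alice then splits her vector into its part on $S_R\cup\{x_R\}$ and, for each $R'\ne R$, a part $(p_1,p_2)$ on $\{x_*,x_{R'}\}$.

Bob says whether his input lies in the corresponding main or spare rectangle. It does so with probability one, and the posterior is then $\nu^*$. In every other case, including failure of the bi-martingale, both players reveal their inputs. The protocol is correct on all inputs, and (18) gives the claim.

**Property 2.** Condition on $(X,Y)\in X_0\times Y_0$. The prior is then a product distribution whose group probabilities encode $z$. Decoding the posterior group probabilities linearly gives a bounded bi-martingale from $z$, with at most $r$ alternations.

Consider a leaf whose posterior $\nu$ gives positive mass to $X_0\times Y_0$. If its rectangle lies in no main rectangle, then $\ell(\nu)=\Omega(1)$ by Steps 2 and 3. Otherwise (19) applies. The distribution $\nu^*$ gives constant positive mass to $X_0\times Y_0$ and is uniform on $S_R\times T_R$ there, so it decodes to a point of $K^*$.

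In both cases, the squared distance from $K^*$ is $O(\ell(\nu))$. Since $\ell\ge0$ at every leaf, taking expectations and using (18) completes the proof. ∎
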